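\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{\bf A Short Proof of the $O(n^{2k})$ Bound for Generalised $k$-Steiner Tree Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brazil, Ras, Swanepoel and Thomas showed that, for a wide class of planar norms and cost functions, a cheapest tree on $n$ terminals and at most $k$ Steiner points can be found in $O(n^{2k})$ time when $k$ is fixed. We give a short, elementary proof. The main simplification is to choose the whole topology before locating any Steiner point. We list $O(n^{2k})$ topologies, independently of the cost function, which include a minimum spanning tree for every position of the Steiner points. This makes the original algorithm for updating a minimum spanning tree unnecessary. The geometry is also handled directly, without appeal to an algorithm for abstract Voronoi diagrams or for overlaying partitions.

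\medskip

\noindent\textit{Keywords:} $k$-Steiner tree; normed plane; minimum spanning tree; polynomial time algorithm
\end{abstract}

\section{Introduction}

A \textit{generalised $k$-Steiner tree problem} asks for a cheapest tree joining $n$ given points of a normed plane, the \textit{terminals}, with the help of at most $k$ freely placed \textit{Steiner points}. The cost is a symmetric function of the edge lengths, such as their sum, the sum of their $p$-th powers, or their maximum.

Georgakopoulos and Papadimitriou \cite{georg} solved the Euclidean total length problem for $k=1$ in $O(n^2)$ time. Brazil, Ras, Swanepoel and Thomas \cite{brst} obtained $O(n^{2k})$ for every fixed $k$ and for general norms and costs, subject to four computational restrictions. They build six oriented Dirichlet cell partitions with the algorithm of Chew and Drysdale \cite{chew}, and overlay them by a theorem from \cite{georg} to find the possible neighbours of a Steiner point. They then locate the Steiner points of a small forest and insert it optimally into a minimum spanning tree $M$ of the terminals. This insertion is the longest part of their proof. It requires two inductions, an auxiliary graph and a table of cubic size.

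Our proof rests on the observation that we need not work out which edges of $M$ to delete. One application of the cycle rule confines them to a set of bounded size, so we can try every subset and keep those that give a tree. Whole topologies are thus listed before any Steiner point is located, and the cost function enters only at the last step. The geometry simplifies as well. Since quadratic time is available, the partitions can be built by plain insertion, and a walk along $O(n)$ lines replaces their overlay. Besides standard data structures, we quote only Euler's formula and textbook facts about minimum spanning trees.

Several ingredients come from earlier work. The use of nearest neighbours in cones is due to Yao \cite{yao}, and the six cones for a general norm are those of \cite{brst}. Oriented cells appear in \cite{georg,chang} and in the work of Monma and Suri \cite{monma}, whose count of the minimum spanning trees produced by one moving point is the closest precedent for our list. Star-shapedness, Euler's formula and insertion are standard tools for Voronoi diagrams \cite{auren}. Cutting the cells into triangles goes back to \cite{georg} (see also \cite{payne}), and Bose, D'Angelo and Durocher \cite{bose} read off the cells along a line in order to adapt \cite{brst} to Steiner points confined to that line. The role of longest edges on paths of $M$ is known from \cite{georg,brst}, and trying different sets of deleted edges is familiar from the bottleneck problem \cite{bae}.

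Faster algorithms exist for particular costs. The Euclidean bottleneck problem is fixed-parameter tractable in $k$ \cite{bandy}. So is the Euclidean total length problem on a polynomially bounded grid, although in general it is W[1]-hard \cite{bhore}. These results do not cover the general theorem, for which we know of no proof other than that of \cite{brst}.

Section \ref{prelim} fixes notation. In Section \ref{cells} we find the candidate neighbours of a Steiner point, and in Section \ref{fixed} we state the hypothesis on the cost function. Section \ref{update} describes how Steiner points can change $M$. The algorithm and the main theorem are in Section \ref{main}.

\section{Preliminaries}\label{prelim}

Fix an integer $k\geq 1$ and a norm $\|\cdot\|$ on $\mathbb{R}^2$ with unit ball $B$. Let $X$ be a set of $n$ terminals. A \textit{topology} is an abstract tree on $X$ and $k'\leq k$ further nodes $s_1,\ldots,s_{k'}$. A \textit{placement} $S$ gives each $s_j$ a position in the plane; positions may coincide. The \textit{cost} of the resulting tree is the value of a symmetric function $\alpha$ on its vector of edge lengths. A tree is \textit{optimal} if its cost is least over all $k'\leq k$, all topologies and all placements. Following \cite{brst}, we call $\alpha$ \textit{$\ell_1$-optimisable} if, for every $X$, some optimal tree is a minimum spanning tree on its own nodes. The generalised $k$-Steiner tree problem is to find an optimal tree for such an $\alpha$.

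Number the nodes, with the terminals first. Given $S$, order the edges of the complete graph on $X\cup S$ by length, breaking ties by the larger of the two end numbers and then by the smaller. Let $T(S)$ be the minimum spanning tree that Kruskal's algorithm produces in this order, and let $M=T(\emptyset)$. Prim's algorithm finds $M$ in $O(n^2)$ time. We use two standard facts (see \cite{korte}).
\begin{enumerate}
\item \textit{The cycle rule.} The last edge of any cycle lies outside $T(S)$. Conversely, every edge outside $T(S)$ is the last edge of the cycle that it closes with $T(S)$.
\item All minimum spanning trees of a weighted graph have the same multiset of edge lengths.
\end{enumerate}

As in the running time analysis of \cite{brst}, real arithmetic and the primitive operations assumed there to be computable to any fixed precision are treated as exact, constant time operations. Implied constants may depend on $k$, the norm and $\alpha$.

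\section{The Oriented Dirichlet Cell Partitions}\label{cells}

Restriction 1 of \cite{brst} says that the boundary of $B$ can be intersected with a line, or with a translate of itself, in constant time. We can therefore evaluate the norm, and find unit vectors $y_0,y_1$ with $\|y_0-y_1\|=1$. Put $y_2=y_1-y_0$ and $y_{i+3}=-y_i$, with indices modulo $6$. Then $\|y_i\|=\|y_i-y_{i+1}\|=1$ for all $i$. Let $K_i$ be the closed cone spanned by $y_i$ and $y_{i+1}$. These are the six cones of \cite{brst}, and they cover the plane.

\begin{lemma}\label{cone}
If $u,v\in K_i$ then $\|u-v\|\leq\max\{\|u\|,\|v\|\}$.
\end{lemma}

\begin{proof}
By scaling, it suffices to show that $u,v\in B\cap K_i$ implies $u-v\in B$. Put $a=y_i$ and $b=y_{i+1}$, and write $u=u_1a+u_2b$ and $v=v_1a+v_2b$. We have
$$1\geq\|u\|=\|(u_1+u_2)a-u_2(a-b)\|\geq u_1,$$
and in the same way all four coordinates lie in $[0,1]$. We may assume $u_1\geq v_1$. If $u_2\geq v_2$ then $u-v$ lies in the parallelogram with corners $0,u_1a,u,u_2b$. Otherwise it lies in the one with corners $0,a,a-b,-b$. All these corners belong to the convex set $B$.
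\end{proof}

For $Y\subseteq X$ and $s\in\mathbb{R}^2$, let $\nu_i^Y(s)$ be the terminal of $Y\cap(s+K_i)$ nearest to $s$, with ties going to the lowest number. If there is no such terminal, put $\nu_i^Y(s)=\bot$. Define
$$C(s)=\{\nu_0^X(s),\ldots,\nu_5^X(s)\}\setminus\{\bot\}.$$

Restrictions 2 and 3 of \cite{brst} say that the region in which a terminal is nearest in a given cone has a polygonal boundary, and that for two terminals these boundaries can be computed in constant time. Taking the lines that carry these boundaries and the sides of $p-K_i$ and $q-K_i$ gives the following, which is all that we need.

\medskip
\noindent\textbf{Restriction A} \textit{Given $i$ and terminals $p,q$, possibly equal, we can find in constant time a set $L_i(p,q)$ of $O(1)$ lines such that $\nu_i^{\{p,q\}}$ is constant on each open face of their arrangement.}
\medskip

Call a point \textit{generic} if it lies on none of these finitely many lines. Since $\nu_i^Y$ is decided by comparing terminals in pairs, it is constant near every generic point. The \textit{cell} of $p\in Y\cup\{\bot\}$ is the interior of the closure of $\{s:\nu_i^Y(s)=p\}$. The cells are therefore disjoint polygonal regions, and a generic point $s$ lies in the cell of $\nu_i^Y(s)$. They form the \textit{$i$-th partition} of $Y$.

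\begin{lemma}\label{partition}
The $i$-th partition of $X$ can be constructed in $O(n^2)$ time, with its cells cut into convex pieces that have $O(n)$ edges in total.
\end{lemma}

\begin{proof}
We drop the index $i$ from $K$, $L$ and $\nu$, and consider any non-empty $Y\subseteq X$.

\textit{Shape.} Suppose that $\nu^Y(s)=p\neq\bot$ and that $s'$ lies on the segment $sp$. Then $p\in s'+K\subseteq s+K$. If a terminal $q\in s'+K$ were preferred to $p$ at $s'$, then
$$\|q-s\|\leq\|q-s'\|+\|s'-s\|\leq\|p-s'\|+\|s'-s\|=\|p-s\|,$$
with strict inequality unless $q$ has the lower number. So $q$ would be preferred at $s$ too. Hence $\nu^Y(s')=p$. Moreover, $\nu^Y=p$ at all points of $p-K$ close enough to $p$. The cell of $p$ is thus connected and star-shaped from $p$. The cell of $\bot$ is the complement of $\bigcup_{p\in Y}(p-K)$, which is one side of an unbounded staircase.

\textit{Size.} All cells are simply connected. After adding a point at infinity, their boundaries therefore form a connected plane graph with $|Y|+1$ faces. Take as its vertices the point at infinity and the points where at least three edges meet. By Euler's formula these vertices are joined by at most $3|Y|$ polygonal arcs. Across an arc between the cells of $p$ and $q$ the value of $\nu^{\{p,q\}}$ changes, so the arc lies on the lines of $L(p,q)$, or of $L(p,p)$ if $q=\bot$. It therefore has $O(1)$ bends, and the partition has $O(n)$ straight edges.

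Cut the cell of each terminal $p$ along the rays from $p$ that pass through its corners or are parallel to its unbounded edges. Cut the cell of $\bot$ along rays from its corners in the direction $y_i+y_{i+1}$. The pieces are convex and have $O(n)$ edges in total, and one pass around each cell makes the cuts.

\textit{Construction.} Start with one terminal and insert the others in turn, keeping the pieces in a doubly connected edge list. When $z$ is added to $Y$, the new value at a generic point of the cell of $p$ is $\nu^{\{p,z\}}$. So cut every piece of that cell by the lines of $L(p,z)$, and label each part by evaluating $\nu^{\{p,z\}}$ at one interior point. (For $p=\bot$ use $L(z,z)$ and $\nu^{\{z\}}$.) Erase the edges with equal labels on both sides, and then the vertices at which the boundary neither branches nor bends. This leaves the partition of $Y\cup\{z\}$, which we cut into convex pieces afresh. A convex polygon can be cut by a line in time linear in its size, so each insertion takes $O(n)$ time.
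\end{proof}

\begin{lemma}\label{family}
In $O(n^2)$ time we can list a family $\mathcal{C}$ of $O(n^2)$ sets, each of at most six terminals, such that $C(s)\in\mathcal{C}$ for every generic point $s$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the $O(n)$ lines that carry the edges of the six partitions of $X$. Each face of the arrangement of $\Gamma$ lies in a single cell of each partition, and has a side on some line of $\Gamma$. It is therefore enough to walk along both sides of every line of $\Gamma$, at a symbolic infinitesimal distance, and record the six-tuples of cells that we meet.

Consider one walk in one partition. We find the first piece by inspecting all the pieces, and the exit from each piece by scanning its boundary. By convexity no piece is entered twice, so in $O(n)$ time we obtain the $O(n)$ crossings in order. Merging the six ordered lists gives all the six-tuples of this walk in $O(n)$ time.
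\end{proof}

\section{Locating the Steiner Points for a Fixed Topology}\label{fixed}

All our topologies have the form $(M-D)\cup F$, where $D$ is a set of edges of $M$ and $F$ is the set of edges at Steiner points. Each Steiner point has at most six terminal neighbours. Hence $|F|\leq 7k$ and $|D|=|F|-k'\leq 6k$, and the pair $(D,F)$ describes the topology in constant space.

Restriction 4 of \cite{brst} provides a routine that optimally places the Steiner points of a given tree with $k'\leq k$ Steiner points and at most $6k'$ terminals. It is used there with two conventions, which we adopt as part of that restriction. First, the routine takes time depending only on $k$, and applying it separately to the components of $F$ preserves optimality of the whole tree \cite[Sections 4 and 6]{brst}. Second, the cost of a candidate tree is available in constant time \cite[Algorithm $k$-GSMT, Step 5]{brst}. Some such conventions are needed in any proof, because nothing in the definition of $\alpha$ relates its values on long vectors to its values on short ones. We use only the following consequence.

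\medskip
\noindent\textbf{Restriction B} \textit{Given such a topology as a pair $(D,F)$, we can compute in constant time a placement and its cost. If some optimal tree has this topology, then the computed placement gives an optimal tree.}
\medskip

For the power-$p$ and bottleneck costs, both conventions hold whenever the routine runs in constant time. These costs are non-decreasing in the cost of each component of $F$, and different components share no Steiner point. A power-$p$ cost is obtained from the stored cost of $M$ by subtracting the terms for $D$ and adding those for $F$. For the bottleneck cost, the longest edge of $M-D$ is among the $6k+1$ longest edges of $M$, which can be stored in advance.

\section{The Effect of Steiner Points on a Minimum Spanning Tree}\label{update}

For distinct terminals $x,y$, let $\ell(x,y)$ be the edge that comes last, in our edge order, among those on the path from $x$ to $y$ in $M$. For $A\subseteq X$, put $\ell(A)=\{\ell(x,y):x,y\in A,\ x\neq y\}$.

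\begin{lemma}\label{structure}
For every placement $S=(s_1,\ldots,s_{k'})$ we have $T(S)=(M-D)\cup F$, where
\begin{enumerate}
\item[(i)] each edge of $F$ joins two Steiner points, or joins some $s_j$ to a terminal of $C(s_j)$;
\item[(ii)] $D\subseteq\ell\bigl(C(s_1)\cup\cdots\cup C(s_{k'})\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge between terminals that is not in $M$ is last on a cycle, so it is not in $T(S)$. Hence $T(S)=(M-D)\cup F$, where $F$ consists of the edges of $T(S)$ at Steiner points and $D$ consists of the edges of $M$ outside $T(S)$.

(i) Let $s$ be a Steiner point and let $x\in X\setminus C(s)$. Choose $i$ with $x\in s+K_i$, and let $p=\nu_i^X(s)$. The edge $sp$ precedes $sx$ by the choice of $p$. The edge $px$ also precedes $sx$, since $\|p-x\|\leq\|s-x\|$ by Lemma \ref{cone} and ties favour edges between terminals. So $sx$ is last on a triangle and is not in $T(S)$.

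(ii) An edge $e\in D$ is last on the cycle that it closes with $T(S)$. This cycle visits a Steiner point, because $M$ is acyclic. Follow the cycle from $e$ in both directions, stopping just before the first Steiner point each way. We obtain a path of $M$ through $e$ whose ends $x,y$ are adjacent to Steiner points in $T(S)$. Thus $e=\ell(x,y)$, and (i) completes the proof.
\end{proof}

\begin{lemma}\label{test}
After $O(n^2)$ preprocessing, constant time suffices to find $\ell(x,y)$, and to decide for sets $D$ and $F$ of bounded size whether $(M-D)\cup F$ is a tree on $X\cup\{s_1,\ldots,s_{k'}\}$.
\end{lemma}

\begin{proof}
One traversal of $M$ from each terminal tabulates $\ell$. One traversal for each edge $e$ of $M$ records the side of $e$ on which each terminal lies. The forest $M-D$ has $|D|+1$ components, and two terminals are in the same component exactly when they lie on the same side of every edge of $D$. We can therefore form, in constant time, the multigraph obtained from $(M-D)\cup F$ by contracting these components. It has $|D|+1+k'$ nodes and edge set $F$, and it is a tree if and only if $(M-D)\cup F$ is.
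\end{proof}

\section{The Main Algorithm}\label{main}

The algorithm is given in Table \ref{algo}. We call a topology \textit{listed} if it passes the test in Step 3b. The listed topologies do not depend on $\alpha$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|p{8.3cm}|l|}
\hline
\multicolumn{3}{|l|}{\textbf{Input:} A set $X$ of $n$ terminals. \quad \textbf{Output:} An optimal tree.}\\
\hline
\textbf{Step} & \textbf{Description} & \textbf{Time}\\
\hline
1 & Construct the family $\mathcal{C}$ of Lemma \ref{family}. & $O(n^2)$\\
2 & Construct $M$ and the tables of Lemma \ref{test}. & $O(n^2)$\\
3 & \textbf{For} every $k'\leq k$ and all $C_1,\ldots,C_{k'}\in\mathcal{C}$: & $O(n^{2k})$ choices\\
3a & \textbf{For} every set $F$ of edges of the form $s_js_l$ or $s_jx$ with $x\in C_j$, and every $D\subseteq\ell(C_1\cup\cdots\cup C_{k'})$: & $O(1)$ choices\\
3b & \textbf{If} $(M-D)\cup F$ is a tree, compute a placement and its cost by Restriction B. & $O(1)$\\
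4 & Output the cheapest tree found. & $O(n)$\\
\hline
\end{tabular}
\end{center}
\caption{The algorithm}\label{algo}
\end{table}

\begin{proposition}\label{list}
For every placement $S$ of $k'\leq k$ Steiner points, some listed topology is a minimum spanning tree on $X\cup S$.
\end{proposition}

\begin{proof}
If all points of $S$ are generic, then $T(S)$ is listed, by Lemmas \ref{family} and \ref{structure}. Such placements are dense in $(\mathbb{R}^2)^{k'}$. The placements for which a given topology is a minimum spanning tree form a closed set, since they are defined by weak inequalities between total lengths. The union of these sets over the finitely many listed topologies with $k'$ Steiner points is thus closed and dense, so it contains every placement.
\end{proof}

\begin{theorem}
Let $k$ be fixed. Suppose that a planar norm and a symmetric $\ell_1$-optimisable cost function satisfy Restrictions 1--4 of \cite{brst}, or more generally Restriction 1 together with Restrictions A and B. Then the generalised $k$-Steiner tree problem can be solved in $O(n^{2k})$ time.
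\end{theorem}

\begin{proof}
Take an optimal tree that is a minimum spanning tree on its nodes $X\cup S$. By Proposition \ref{list}, some listed topology is also a minimum spanning tree on $X\cup S$. The two trees have the same multiset of edge lengths, and $\alpha$ is symmetric, so the second tree is optimal too. By Restriction B, Step 3b produces an optimal tree for this topology. Every candidate is a tree on $X$ and at most $k$ Steiner points, so the cheapest one is optimal.

Step 3 makes $O(|\mathcal{C}|^k)=O(n^{2k})$ choices. For each of them, $F$ is a subset of at most ${k\choose 2}+6k$ edges and $D$ is a subset of at most ${6k\choose 2}$ edges. Each pair $(D,F)$ takes constant time, by Lemma \ref{test} and Restriction B. The remaining steps take $O(n^2)$ time.
\end{proof}

\section{Conclusion}

The $O(n^{2k})$ bound follows from a statement about minimum spanning trees alone: that many topologies, each differing from $M$ in a bounded number of edges, account for all positions of the Steiner points. They can be generated one at a time in $O(n^2)$ space.

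Polygonal cell boundaries are needed only to obtain Lemma \ref{family}. For any norm, a family $\mathcal{C}$ of sets of at most six terminals that contains $C(s)$ for a dense set of points $s$ gives, under Restriction B, an optimal tree in $O(n^2+|\mathcal{C}|^k)$ further time. To extend the theorem to norms with curved bisectors, it therefore suffices to construct such a family in quadratic time.

\end{document}
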